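\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Gm}{\Gamma_\mu}
\newcommand{\Pm}{\Phi_\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\mz}{\setminus\{0\}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\large Singular solutions of the fractional Hardy equation:\\[1mm]
A short proof by convexity and duality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen and Weth on existence, uniqueness and nonexistence of singular solutions of
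$$
(-\Delta)^s u+\frac{\mu}{|x|^{2s}}\,u=f\quad\text{in }\Omega\mz,\qquad u=0\quad\text{in }\R^N\setminus\Omega,
$$
for all $\mu\ge\mu_0$, where $-\mu_0$ is the optimal fractional Hardy constant. Existence follows from a pointwise convexity inequality for test functions and the Hahn--Banach theorem. The same inequality gives nonexistence, and the distributional identity for the fundamental solution is obtained by testing with powers of $|x|$. No energy space, Hardy inequality, Green function of the domain or boundary regularity theory is needed. The critical case $\mu=\mu_0$ requires only one additional difference quotient.
\end{abstract}

\noindent{\small{\bf AMS Subject Classifications}: 35R11; 35J75; 35B40.}

\tableofcontents

\section{Introduction}

Let $N\ge2$ and $s\in(0,1)$. For a function $u\in L^1_s:=L^1(\R^N,\frac{dx}{1+|x|^{N+2s}})$ of class $C^2$ near $x$, the fractional Laplacian is
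$$
(-\Delta)^su(x)=C_{N,s}\lim_{\delta\to0^+}\int_{|x-y|>\delta}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,\qquad
C_{N,s}=2^{2s}\pi^{-\frac N2}s\,\frac{\Gamma(\frac{N+2s}2)}{\Gamma(1-s)}.
$$
This paper concerns the fractional Hardy operator
$$
\cL:=(-\Delta)^s+\frac{\mu}{|x|^{2s}},\qquad \mu\ge\mu_0:=-2^{2s}\frac{\Gamma^2(\frac{N+2s}4)}{\Gamma^2(\frac{N-2s}4)},
$$
and the problem
\begin{equation}\label{P}
\cL u=f\quad\text{in }\Omega\mz,\qquad u=0\quad\text{in }\Omega^c:=\R^N\setminus\Omega,
\end{equation}
where $\Omega$ is a bounded $C^2$ domain with $0\in\Omega$. As in \cite{CW}, a \emph{solution} of \eqref{P} is a function $u\in L^\infty_{loc}(\R^N\mz)\cap L^1_s$ which vanishes in $\Omega^c$ and satisfies
\begin{equation}\label{dist}
\int_{\R^N}u\,\cL\varphi\,dx=\int_\Omega f\varphi\,dx\qquad\text{for all }\varphi\in C_c^\infty(\Omega\mz).
\end{equation}

The singularities of solutions are described by two explicit functions. For $\tau\in(-N,2s)$, the classical formula for the Fourier transform of $|x|^\tau$ (see \cite[Chapter II]{GS} and \cite[Section 3]{FLS}) gives
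\begin{equation}\label{power}
\cL|x|^\tau=p(\tau)|x|^{\tau-2s}\quad\text{in }\R^N\mz,\qquad
p(\tau):=\mu+2^{2s}\frac{\Gamma(\frac{N+\tau}2)\Gamma(\frac{2s-\tau}2)}{\Gamma(-\frac\tau2)\Gamma(\frac{N-2s+\tau}2)}.
\end{equation}
As we recall in Section~\ref{sec:radial}, the function $p$ has two zeros $\tau_-\le\tau_+$ in $(-N,2s)$, which coincide exactly when $\mu=\mu_0$. The corresponding solutions of $\cL u=0$ in $\R^N\mz$ are
$$
\Gm(x)=|x|^{\tau_+},\qquad
\Pm(x)=\begin{cases}|x|^{\tau_-}&\text{if }\mu>\mu_0,\\ -|x|^{\tau_-}\ln|x|&\text{if }\mu=\mu_0.\end{cases}
$$
Point masses at the origin are detected by the weighted operator
\begin{equation}\label{A}
\cA v(x):=C_{N,s}\lim_{\delta\to0^+}\int_{|x-y|>\delta}\frac{v(x)-v(y)}{|x-y|^{N+2s}}\,\Gm(y)\,dy,
\end{equation}
which is denoted by $(-\Delta)^s_{\Gm}$ in \cite{CW}. Writing $\omega_{N-1}$ for the area of the unit sphere, we have the following identity, which is \cite[Theorem 1.3]{CW}.

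\begin{theorem}\label{thm:id}
For $\mu\ge\mu_0$ and $\xi\in C^2_c(\R^N)$,
\begin{equation}\label{id}
\int_{\R^N}\Pm\,\cA\xi\,dx=c_{s,\mu}\,\xi(0),\qquad\text{where}\quad
0<c_{s,\mu}:=\begin{cases}\omega_{N-1}\,p'(\tau_-)&\text{if }\mu>\mu_0,\\[1mm] -\frac12\,\omega_{N-1}\,p''(\tau_-)&\text{if }\mu=\mu_0.\end{cases}
\end{equation}
\end{theorem}

The main theorem of Chen and Weth \cite[Theorem 1.4]{CW} involves the weight
$$
\Lambda_\mu(x)=\begin{cases}1&\text{if }\tau_+>2s-1,\\ 1+(-\ln|x|)_+&\text{if }\tau_+=2s-1,\\ |x|^{1-2s+\tau_+}&\text{if }\tau_+<2s-1.\end{cases}
$$
They assume that $f\in C^\theta_{loc}(\overline\Omega\mz)$ for some $\theta\in(0,1)$. We shall only use local boundedness.

\begin{theorem}\label{thm:main}
Let $\mu\ge\mu_0$ and $f\in L^\infty_{loc}(\overline\Omega\mz)$.
\begin{enumerate}
\item[(i)] (Existence) Suppose that $f\in L^1(\Omega,\Gm dx)$ and $k\in\R$. Then \eqref{P} has a solution $u_k\in L^1(\Omega,\Lambda_\mu dx)$ such that
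\begin{equation}\label{idk}
\int_\Omega u_k\,\cA\xi\,dx=\int_\Omega f\xi\,\Gm\,dx+c_{s,\mu}\,k\,\xi(0)\qquad\text{for all }\xi\in C^2_c(\Omega).
\end{equation}
\item[(ii)] (Existence and uniqueness) Suppose that $|x|^\rho f\in L^\infty(\Omega)$ for some $\rho<2s-\tau_+$, and let $k\in\R$. Then \eqref{P} has exactly one solution $u_k$ with
$$
\lim_{x\to0}\frac{u_k(x)}{\Pm(x)}=k.
$$
This solution belongs to $L^1(\Omega,\Lambda_\mu dx)$ and satisfies \eqref{idk}.
\item[(iii)] (Nonexistence) Suppose that $f\ge0$ and $\int_\Omega f\,\Gm\,dx=\infty$. Then no function $u\in L^\infty_{loc}(\R^N\mz)\cap L^1_s$ with $u\ge0$ in $\R^N$ satisfies \eqref{dist}.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
(i) In the arXiv version of \cite{CW}, the constant $c_{s,\mu}$ is displayed as a double integral from which a factor $1/t$ is missing. The factor is present in the proof given there until its last step. Appendix~B shows that the corrected integral equals the constant in \eqref{id}.

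(ii) The regularity of $\partial\Omega$ is used only for uniqueness, and only through the bound
\begin{equation}\label{density}
|B_d(z)\setminus\Omega|\ge c\,d^N\qquad\text{for }z\in\partial\Omega,\ 0<d\le1.
\end{equation}

(iii) For $\mu=0$, the identity \eqref{idk} alone determines the solution, as stated in \cite[Theorem 1.1]{CW}. Indeed, the difference of two such solutions is $s$-harmonic in $\Omega$. It is bounded near $0$ by Lemma~\ref{lem:reg}, so it vanishes by Theorem~\ref{thm:main}(ii). The separate result of \cite{CW} for $\mu<\mu_0$ is not considered here.
\end{remark}

Let us compare our argument with earlier work. For $s=1$, weighted identities of this kind are due to Chen, Quaas and Zhou \cite{CQZ}. In \cite{CW}, Theorem~\ref{thm:id} is proved by removing a small ball and estimating the resulting double integrals, separately for $\mu>\mu_0$ and $\mu=\mu_0$. Solutions are constructed there variationally for $\mu>\mu_0$, and the critical case is reached by a compactness argument in spaces of singular weak solutions. Nonexistence is derived from a sequence of problems with concentrating data. Chen, Gkikas and Nguyen \cite{CGN} extended the existence and uniqueness theory to measure data and less regular domains. They work in weighted Sobolev spaces, prove Kato inequalities for solutions, and take the fundamental solution and its identity from \cite{CW}. For $\mu\le0$, the singular radial solution is related to the heat semigroup in \cite{BJKP}.

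Our main simplification is to prove the a priori estimates for \emph{test functions} rather than for solutions. If $W\ge0$ and $\cL W\ge|f|$, then convexity gives
$$
\Big|\int_\Omega f\xi\,\Gm\,dx\Big|\le\int_\Omega W\,|\cA\xi|\,dx\qquad\text{for }\xi\in C^2_c(\Omega).
$$
By the Hahn--Banach theorem, there is then a solution $u$ with $|u|\le W$, and it satisfies \eqref{idk} with $k=0$ by construction. In part (ii), $W$ is explicit. In part (i), $W$ is obtained by a second application of the Hahn--Banach theorem on a ball containing $\overline\Omega$, so that interior regularity suffices to bound $u$ up to $\partial\Omega$.

The individual tools are known. The operator $\cA$ comes from the ground state substitution of \cite{FLS}. The convexity inequality is that of Kato, in the pointwise form of C\'ordoba and C\'ordoba \cite{CC}. Deducing existence from an estimate for the adjoint is a classical method \cite{H}; see \cite{KPU} for duality solutions of fractional equations. The proof of Theorem~\ref{thm:id} uses the pole of $\tau\mapsto|x|^\tau$ at $\tau=-N$, as in \cite{GS}. Touching with a bump function, which gives uniqueness, is a device found in \cite{S,CWu}. The test functions for nonexistence are modelled on those of Brezis and Lions \cite{BL}. From \cite{CW} we keep the idea of a barrier made of two powers and the splitting of $u_k$ into a regular part and a multiple of a fundamental solution. No result of \cite{CW} or \cite{CGN} is assumed.

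Section~\ref{sec:radial} collects the elementary properties of $p$ and $\cA$, and Section~\ref{sec:id} contains the proof of Theorem~\ref{thm:id}. Parts (i) and (ii) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:dir}, and part (iii) in Section~\ref{sec:non}. The appendix supplies the standard interior regularity lemma and the integral formula for $c_{s,\mu}$.

\medskip
\noindent{\bf Notation.} We write $B_r=B_r(0)$ and $e_1=(1,0,\dots,0)$. The letters $c,C$ denote positive constants which may change from line to line. We fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ in $B_{1/2}$. We also fix an exponent $\rho$ with
$$
\max\{0,\,2s-\tau_+-1\}<\rho<2s-\tau_+,\qquad\text{and we put}\quad\alpha:=2s-\tau_+-\rho\in(0,1).
$$
Since $\Omega$ is bounded, the exponent in Theorem~\ref{thm:main}(ii) may be increased to lie in this range. Moreover, $\Lambda_\mu\le C|x|^{-\rho}$ in $\Omega$.

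\section{Radial solutions and the weighted operator}\label{sec:radial}

The formula in \eqref{power} shows that $p$ is symmetric about $\frac{2s-N}2$, equals $\mu-\mu_0$ at this point, and tends to $-\infty$ at both ends of $(-N,2s)$. Evaluating $\cL|x|^\tau$ at $e_1$ and differentiating twice in $\tau$, we find
$$
p''(\tau)=-C_{N,s}\int_{\R^N}\frac{|z|^\tau\ln^2|z|}{|e_1-z|^{N+2s}}\,dz<0.
$$
Hence $p$ has exactly the zeros $\tau_\pm$, with $\tau_-+\tau_+=2s-N$, and $p<0$ on $(\tau_+,2s)$. If $\mu>\mu_0$, then $p'(\tau_-)>0$. If $\mu=\mu_0$, then $p'(\tau_-)=0$, and differentiating \eqref{power} in $\tau$ gives $\cL\Pm=0$. In all cases
$$
\cL\Gm=\cL\Pm=0\ \text{ in }\R^N\mz,\qquad \lim_{x\to0}\frac{\Pm(x)}{\Gm(x)}=\infty,\qquad c_{s,\mu}>0.
$$
Since $\tau_--\rho=\alpha-N$, the functions $|x|^{-\rho}\Gm$ and $|x|^{-\rho}\Pm$ are locally integrable.

Now let $v\in C^2(\R^N\mz)$ with $\Gm v\in L^1_s$. Subtracting $v\,\cL\Gm=0$ from $\cL(\Gm v)$, we obtain
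\begin{equation}\label{ground}
\cL(\Gm v)=\cA v\qquad\text{in }\R^N\mz.
\end{equation}
If $j\in C^2(\R)$ is convex with bounded derivative, then $j(a)-j(b)\le j'(a)(a-b)$. Inserting this in \eqref{A} gives
\begin{equation}\label{kato}
\cA\big(j(v)\big)\le j'(v)\,\cA v\qquad\text{in }\R^N\mz.
\end{equation}

\section{The identity for the fundamental solution}\label{sec:id}

For $a\in(-N,2s)$, let $X_a$ be the set of all $u\in C^2(\R^N\mz)$ such that
$$
|u(x)|+|x||Du(x)|+|x|^2|D^2u(x)|\le C|x|^a\qquad\text{for all }x\ne0.
$$

\begin{lemma}\label{lem:green}
Let $\xi\in C^2_c(\R^N)$. Then $\cA\xi$ is continuous in $\R^N\mz$, it is $o(|x|^{-\rho})$ as $x\to0$, and it is $O(|x|^{-N-2s})$ as $|x|\to\infty$. Moreover,
\begin{equation}\label{green}
\int_{\R^N}u\,\cA\xi\,dx=\int_{\R^N}\xi\,\Gm\,\cL u\,dx\qquad\text{if }u\in X_a\text{ with }\tau_-<a<2s.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cL_\delta$ denote $\cL$ with the integration restricted to $|x-y|>\delta$. For any $a\in(-N,2s)$ and $u\in X_a$, we use Taylor's formula where $|x-y|<|x|/2$, and the inequality $|x-y|\ge c(|x|+|y|)$ elsewhere. The linear term cancels by symmetry, and we get, uniformly in $\delta$,
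\begin{equation}\label{scale}
|\cL_\delta u(x)|\le C|x|^{a-2}\int_{B_{|x|/2}}\frac{dz}{|z|^{N+2s-2}}+C\int_{\R^N}\frac{|x|^a+|y|^a}{(|x|+|y|)^{N+2s}}\,dy=C|x|^{a-2s}.
\end{equation}
Taylor's formula also shows that $\cL_\delta u\to\cL u$ locally uniformly in $\R^N\mz$, so $\cL u$ is continuous there.

Choose $b$ with $2s-\rho<b<\min\{2s,\tau_++1\}$. Then $\Gm(\xi-\xi(0))\in X_b$. By \eqref{ground} and \eqref{scale}, the function $\cA\xi=\cL\big(\Gm(\xi-\xi(0))\big)$ is continuous in $\R^N\mz$ and is $O(|x|^{b-2s})=o(|x|^{-\rho})$ at the origin. The decay at infinity holds because $v:=\Gm\xi$ is integrable and has compact support.

Finally, let $u\in X_a$ with $a>\tau_-$, and note that $v\in X_{\tau_+}$. By Fubini's theorem, $\int u\,\cL_\delta v\,dx=\int v\,\cL_\delta u\,dx$. Uniformly in $\delta$, both integrands are $O(|x|^{a+\tau_+-2s})$ by \eqref{scale}, and they are $O(|x|^{a-N-2s})$ at infinity. Since $a+\tau_+-2s>-N$ and $a<2s$, dominated convergence gives \eqref{green}.
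\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
For small $\eps>0$, we take $u=|x|^{\tau_-+\eps}$ in \eqref{green} and obtain
\begin{equation}\label{mellin}
\int_{\R^N}|x|^{\tau_-+\eps}\cA\xi\,dx=\frac{p(\tau_-+\eps)}{\eps}\,I_\eps,\qquad I_\eps:=\eps\int_{\R^N}|x|^{\eps-N}\xi\,dx.
\end{equation}
Here $I_\eps\to\omega_{N-1}\xi(0)$ as $\eps\to0$, since $\eps\int_{B_1}|x|^{\eps-N}dx=\omega_{N-1}$ and $\xi(x)-\xi(0)=O(|x|)$. By the bounds on $\cA\xi$ in Lemma~\ref{lem:green}, dominated convergence yields
\begin{equation}\label{first}
\int_{\R^N}|x|^{\tau_-}\cA\xi\,dx=\omega_{N-1}\,p'(\tau_-)\,\xi(0).
\end{equation}
This is \eqref{id} for $\mu>\mu_0$. For $\mu=\mu_0$, the right-hand side of \eqref{first} is zero. Subtracting \eqref{mellin} from \eqref{first} and dividing by $\eps$, we get
$$
\int_{\R^N}|x|^{\tau_-}\,\frac{1-|x|^\eps}{\eps}\,\cA\xi\,dx=-\frac{p(\tau_-+\eps)}{\eps^2}\,I_\eps.
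$$
Since $\big|1-|x|^\eps\big|\le\eps\big|\ln|x|\big|\max\{1,|x|^\eps\}$, we may again let $\eps\to0$, and \eqref{id} follows.
\end{proof}

We also record that
\begin{equation}\label{zero}
\int_{\R^N}\Gm\,\cA\xi\,dx=0\qquad\text{for all }\xi\in C^2_c(\R^N).
\end{equation}
This is \eqref{green} with $u=\Gm$ if $\mu>\mu_0$, and it is \eqref{first} if $\mu=\mu_0$. From here on, the two cases are treated together.

\section{The Dirichlet problem}\label{sec:dir}

Fix a ball $B=B_R$ containing $\overline\Omega$. Taking $\xi=\varphi/\Gm$ and using \eqref{ground}, we see that \eqref{idk} implies \eqref{dist}. Therefore a function in $L^1(\Omega,|x|^{-\rho}dx)$ which satisfies \eqref{idk}, vanishes in $\Omega^c$ and is bounded away from the origin is a solution of \eqref{P}.

\subsection{A barrier and existence by duality}

\begin{lemma}\label{lem:barrier}
There are a constant $M>0$ and a compactly supported function $w$ with $0\le w\le M$ such that
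\begin{equation}\label{barrier}
\int_{\R^N}\Gm w\,\cA\xi\,dx\ge\int_B|x|^{-\rho}\xi\,\Gm\,dx\qquad\text{for all nonnegative }\xi\in C^2_c(B),
\end{equation}
and
\begin{equation}\label{sup}
\sup\xi\le M\sup_{B\mz}|x|^\rho\cA\xi\qquad\text{for all }\xi\in C^2_c(B).
\end{equation}
\end{lemma}

\begin{proof}
Let $w_1=(1-|x|^\alpha)\eta$. By \eqref{power} and \eqref{ground}, and since $\eta=1$ near $0$,
$$
\cA w_1(x)=-p(\tau_++\alpha)\,|x|^{-\rho}+O(1)\qquad\text{as }x\to0.
$$
As $p(\tau_++\alpha)<0$ and $\rho>0$, we have $\cA w_1\ge c|x|^{-\rho}$ in some punctured ball. Also $\cA[w_1(\lambda\,\cdot)](x)=\lambda^{2s-\tau_+}(\cA w_1)(\lambda x)$. Hence, for small $\lambda>0$ and then large $M$, the function $w(x):=Mw_1(\lambda x)$ satisfies
\begin{equation}\label{Aw}
\cA w\ge|x|^{-\rho}\qquad\text{in }B\mz.
\end{equation}
We have $\Gm(M-w)\in X_{\tau_++\alpha}$. So \eqref{green} and \eqref{zero} give $\int\Gm w\,\cA\xi\,dx=\int\xi\,\Gm\,\cA w\,dx$, and \eqref{barrier} follows.

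The supremum on the right of \eqref{sup} is finite and nonnegative by Lemma~\ref{lem:green}. Let $m$ be any larger number. The function $v=\xi-mw$ is continuous with compact support, so it attains its maximum over $\R^N$. It does not do so in $B\mz$, because $\cA v<0$ there by \eqref{Aw}. It does not do so at $0$, because $v(x)-v(0)=mM|\lambda x|^\alpha+O(|x|)$ and $\alpha<1$. Thus the maximum is attained outside $B$, where $v\le0$. Hence $\xi\le mw\le mM$, which proves \eqref{sup}.
\end{proof}

The next lemma turns a supersolution into a solution.

\begin{lemma}\label{lem:HB}
Let $f\in L^1(\Omega,\Gm dx)$. Let $W$ be a nonnegative measure on $\R^N\mz$ with $\int|x|^{-\rho}dW<\infty$, which has a density $W(x)$ in $\Omega\mz$. Suppose that
\begin{equation}\label{super}
\int_\Omega|f|\,\xi\,\Gm\,dx\le\int\cA\xi\,dW\qquad\text{for all nonnegative }\xi\in C^2_c(\Omega).
\end{equation}
Then there is a function $u$, with $|u|\le W$ in $\Omega$ and $u=0$ in $\Omega^c$, which satisfies \eqref{idk} with $k=0$.
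\end{lemma}

\begin{proof}
Let $\xi\in C^2_c(\Omega)$ and $j(t)=\sqrt{t^2+\eps^2}-\eps$. Then $0\le j(\xi)\in C^2_c(\Omega)$. Since $|j'|\le1$ and $j'(0)=0$, inequality \eqref{kato} gives $\cA(j(\xi))\le1_\Omega|\cA\xi|$. We insert $j(\xi)$ in \eqref{super} and let $\eps\to0$, obtaining
$$
\Big|\int_\Omega f\xi\,\Gm\,dx\Big|\le\int_\Omega|f||\xi|\,\Gm\,dx\le\|W\cA\xi\|_{L^1(\Omega)}.
$$
Thus $W\cA\xi\mapsto\int_\Omega f\xi\,\Gm\,dx$ is a well-defined linear functional of norm at most $1$ on a subspace of $L^1(\Omega)$. By the Hahn--Banach theorem, it is represented by some $h\in L^\infty(\Omega)$ with $|h|\le1$. The function $u=hW$, extended by zero, has the required properties.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $f\in L^\infty_{loc}(\overline\Omega\mz)\cap L^1(\Omega,\Gm dx)$. Then \eqref{P} has a solution $u^f\in L^1(\Omega,|x|^{-\rho}dx)$ which satisfies \eqref{idk} with $k=0$. If $|f|\le K|x|^{-\rho}$ for a constant $K$, then $u^f$ can be chosen with $|u^f|\le KM\Gm$.
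\end{proposition}

\begin{proof}
If $|f|\le K|x|^{-\rho}$, we apply Lemma~\ref{lem:HB} with $W=K\Gm w\,dx$, which satisfies \eqref{super} by \eqref{barrier}.

In the general case, put $F=\int_\Omega|f|\,\Gm\,dx$. For $\xi\in C^2_c(B)$, Lemma~\ref{lem:green} shows that $T\xi:=|x|^\rho\cA\xi$ extends to a continuous function on $\overline B$ which vanishes at $0$. By \eqref{sup}, the map $T$ is injective and
$$
\ell(T\xi):=\int_\Omega|f|\,\xi\,\Gm\,dx\le MF\max_{\overline B}T\xi.
$$
By the Hahn--Banach theorem, $\ell$ extends to a linear functional on $C(\overline B)$ with $\ell(g)\le MF\max g$ for all $g$. In particular, $\ell(g)\le0$ if $g\le0$. Hence $\ell$ is given by a finite nonnegative measure $\nu$ on $\overline B$. The measure $W:=|x|^\rho\nu$ has no mass at $0$, and it satisfies $\int|x|^{-\rho}dW<\infty$ and
$$
\int\cA\xi\,dW=\int_\Omega|f|\,\xi\,\Gm\,dx\qquad\text{for all }\xi\in C^2_c(B).
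$$
Taking $\xi=\varphi/\Gm$, we see that $\cL W=|f|1_\Omega$ in the sense of distributions in $B\mz$. By interior regularity (Lemma~\ref{lem:reg}), $W$ has a continuous density in $B\mz$. Since $\overline\Omega\subset B$, this density is bounded in $\Omega\setminus B_r$ for every $r>0$. Lemma~\ref{lem:HB} now gives $u^f$.
\end{proof}

\subsection{The fundamental solution in $\Omega$ and uniqueness}

Fix $\chi\in C^\infty_c(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For $h\in\{\Gm,\Pm\}$, the function $(1-\chi)h$ is smooth on $\R^N$ and belongs to $L^1_s$. Consequently,
\begin{equation}\label{cut}
\cL(\chi h)=-\cL\big((1-\chi)h\big)\quad\text{is bounded in }\Omega\mz\qquad\text{for }h\in\{\Gm,\Pm\}.
\end{equation}
Let $g=\cL(\chi\Pm)$. Since $(1-\chi)\Pm\in X_{\tau_++\alpha}$, Theorem~\ref{thm:id} and \eqref{green} give
$$
\int_\Omega\chi\Pm\,\cA\xi\,dx=c_{s,\mu}\,\xi(0)+\int_\Omega g\,\xi\,\Gm\,dx\qquad\text{for }\xi\in C^2_c(\Omega).
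$$
As $g$ is bounded, Proposition~\ref{prop:exist} provides $u^g$ with $|u^g|\le C\Gm$. Then
$$
\Pm^\Omega:=\chi\Pm-u^g\in L^1(\Omega,|x|^{-\rho}dx)
$$
solves \eqref{P} with $f=0$, and
\begin{equation}\label{fund}
\lim_{x\to0}\frac{\Pm^\Omega(x)}{\Pm(x)}=1,\qquad\int_\Omega\Pm^\Omega\,\cA\xi\,dx=c_{s,\mu}\,\xi(0)\quad\text{for }\xi\in C^2_c(\Omega).
\end{equation}

For uniqueness we need a maximum principle which does not assume continuity at $\partial\Omega$.

\begin{lemma}\label{lem:max}
Let $u$ be a solution of \eqref{P} with $f=0$. If $u\le0$ in a punctured neighborhood of $0$, then $u\le0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reg}, $u$ is smooth in $\Omega\mz$, so the equation holds pointwise. Choose $r\in(0,1)$ with $\overline{B_r}\subset\Omega$ and $u\le0$ in $B_r\mz$. The number $m:=\sup_{\Omega\setminus B_r}u/\Gm$ is finite. Suppose that $m>0$. Then $v:=m\Gm-u$ satisfies
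$$
v\ge0\ \text{ in }\R^N\mz,\qquad\cL v=0\ \text{ in }\Omega\mz,\qquad v=m\Gm\ \text{ in }\Omega^c,\qquad\inf_{\Omega\setminus B_r}v=0.
$$
Given $x_0\in\Omega\setminus B_r$, put $d=\frac12\min\{r,\dist(x_0,\partial\Omega)\}$ and $b(x)=\eta(\frac{x-x_0}d)$. The constants below do not depend on $x_0$. The support of $b$ lies in $\Omega\setminus B_d$, and so $|\cL b|\le Cd^{-2s}$ on it. Let $t\in[0,v(x_0)]$ be the largest number with $tb\le v$. By compactness, $v-tb$ vanishes at some $x_1\in\supp b$. Hence
$$
Ct\,d^{-2s}\ge-\cL(v-tb)(x_1)=C_{N,s}\int_{\R^N}\frac{(v-tb)(y)}{|x_1-y|^{N+2s}}\,dy
\ge C_{N,s}\,m\int_{\Omega^c}\frac{\Gm(y)\,dy}{|x_1-y|^{N+2s}}.
$$
Let $z\in\partial\Omega$ be a point nearest to $x_0$. For $y\in B_d(z)\setminus\Omega$ we have $\Gm(y)\ge c$ and $|x_1-y|\le2d+\dist(x_0,\partial\Omega)\le Cd$. By \eqref{density}, the last integral is therefore at least $c\,d^{-2s}$. It follows that $v(x_0)\ge t\ge cm$ for all $x_0\in\Omega\setminus B_r$. This contradicts $\inf_{\Omega\setminus B_r}v=0$.
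\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
By Proposition~\ref{prop:exist} and \eqref{fund}, the function
$$
u_k:=k\,\Pm^\Omega+u^f
$$
is a solution of \eqref{P} satisfying \eqref{idk}. It belongs to $L^1(\Omega,|x|^{-\rho}dx)\subset L^1(\Omega,\Lambda_\mu dx)$. This proves (i).

In (ii) we have $|f|\le K|x|^{-\rho}$, so $f\in L^1(\Omega,\Gm dx)$ and we can choose $u^f=O(\Gm)$. Then $u_k/\Pm\to k$ as $x\to0$. If $u$ is the difference of two solutions with this limit, then $\pm u-\eps\Pm^\Omega\le0$ near $0$ for every $\eps>0$. By Lemma~\ref{lem:max}, these inequalities hold throughout $\Omega\mz$. Letting $\eps\to0$ gives $u=0$.
\end{proof}

\section{Nonexistence}\label{sec:non}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $f\ge0$, and suppose that $0\le u\in L^1_s$ satisfies \eqref{dist}. We show that $\int_\Omega f\,\Gm\,dx<\infty$. Choose a convex $j\in C^\infty(\R)$ with $j=0$ on $(-\infty,0]$, $0\le j'\le1$ and $j(1)>0$. For $\eps\in(0,1)$, put
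$$
v_\eps:=\chi\Big(1-\eps\frac{\Pm}{\Gm}\Big),\qquad\varphi_\eps:=\Gm\,j(v_\eps).
$$
Since $v_\eps<0$ near the origin, $\varphi_\eps\in C_c^\infty(\Omega\mz)$. By \eqref{ground}, \eqref{kato} and \eqref{cut},
$$
\cL\varphi_\eps\le j'(v_\eps)\,\cL(\chi\Gm-\eps\chi\Pm)\le C\,1_\Omega\qquad\text{in }\R^N\mz,
$$
with $C$ independent of $\eps$. As $u\ge0$, \eqref{dist} gives $\int_\Omega f\varphi_\eps\,dx\le C\int_\Omega u\,dx$. By Fatou's lemma,
$$
\int_\Omega f\,\Gm\,j(\chi)\,dx\le C\int_\Omega u\,dx<\infty.
$$
Now $j(\chi)=j(1)>0$ near $0$, and $f$ is bounded away from the origin. Hence $\int_\Omega f\,\Gm\,dx<\infty$.
\end{proof}

\section{Appendix}

\subsection{Appendix A. Interior regularity}

The following fact is standard. We prove it with a truncated Riesz kernel; compare \cite[Section 2]{S}.

\begin{lemma}\label{lem:reg}
Let $U\subset\R^N$ be open, $V\in C^\infty(U)$ and $f\in L^\infty_{loc}(U)$. Let $u$ be a finite signed measure with compact support in $\R^N$ such that $(-\Delta)^su+Vu=f$ in the sense of distributions in $U$. Then $u$ is given in $U$ by a continuous function, which is smooth if $f=0$.
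\end{lemma}

\begin{proof}
Let $E$ be the multiple of $|x|^{2s-N}$ with $(-\Delta)^sE=\delta_0$. For $r>0$, put $P=\eta(\cdot/r)E$. Then $(-\Delta)^sP=\delta_0-Q$, where $Q=(-\Delta)^s(E-P)$ is smooth. Since $P$ has compact support, $Q=O(|x|^{-N-2s})$ at infinity, and so $Q\in L^1(\R^N)$. Convolution with $u$ gives
\begin{equation}\label{param}
u=P*(f-Vu)+Q*u\qquad\text{in }\{x\in U:\dist(x,U^c)>r\}.
\end{equation}
The term $Q*u$ is smooth. As $r$ is arbitrary, any local regularity gained from \eqref{param} holds in all of $U$.

Fix an integer $n>\frac N{2s}$, so that $P\in L^{n/(n-1)}(\R^N)$. By Young's inequality, \eqref{param} shows first that $u\in L^{n/(n-1)}_{loc}(U)$, then that $u\in L^{n/(n-2)}_{loc}(U)$, and after $n$ steps that $u\in L^\infty_{loc}(U)$. One more application gives continuity. Finally, the Fourier transform $\widehat P$ and the function $|\zeta|^{2s}\widehat P=1-\widehat Q$ are bounded, so convolution with $P$ maps $H^t_{loc}$ into $H^{t+2s}_{loc}$. If $f=0$, iterating \eqref{param} gives $u\in H^t_{loc}(U)$ for every $t$, and $u$ is smooth.
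\end{proof}

\subsection{Appendix B. The normalization constant}

This computation is needed only for the comparison in Remark~\ref{rem}(i). In the integral defining $(-\Delta)^s|x|^\tau$ at $e_1$, we substitute $z\mapsto z/|z|^2$ in the region $|z|>1$. This gives
$$
p(\tau)=\mu+C_{N,s}\int_{B_1}\frac{(1-|z|^\tau)(1-|z|^{2s-N-\tau})}{|e_1-z|^{N+2s}}\,dz.
$$
The substitution is legitimate because the principal value may be taken by removing the inversion invariant sets $\{|z-e_1|<\delta|z+e_1|\}$. Indeed, these differ from $B_{2\delta}(e_1)$ by a set of measure $O(\delta^{N+1})$, on which the integrand is $O(\delta^{1-N-2s})$. Differentiating in $\tau$ and writing $-\ln|z|=\int_{|z|}^1\frac{dt}t$, we find that the constant in \eqref{id} is
$$
c_{s,\mu}=C_{N,s}\,\omega_{N-1}\int_0^1\int_{B_t}\frac{\Psi(z)}{|e_1-z|^{N+2s}}\,dz\,\frac{dt}t,\qquad
\Psi=\begin{cases}\Pm-\Gm&\text{if }\mu>\mu_0,\\ \Pm&\text{if }\mu=\mu_0.\end{cases}
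$$
This is the formula of \cite[Theorem 1.3]{CW} with $dt/t$ in place of $dt$. As a check, for $\mu=0$ the formulas \eqref{power} and \eqref{id} give $c_{s,0}=2^{2s}\pi^{N/2}\Gamma(s)/\Gamma(\frac{N-2s}2)$, which is the classical constant in $(-\Delta)^s|x|^{2s-N}=c_{s,0}\,\delta_0$.

\end{document}
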